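# Angular momentum and electron halo of large quantum dots in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground state of $N$ electrons bound by a neutralizing jellium disk, at fixed density and magnetic field, with Coulomb interaction, spin and all Landau levels included. Density functional calculations have suggested that the orbital angular momentum is close to $N^2/2\nu$ at any filling factor $\nu$. We prove that the deviation from this law is at most of order $N^{3/2}I^{-1/2}$, where $I$ is the ionization potential. At low density, and at any density in a sufficiently strong field, $I$ stays bounded away from zero and the law holds. For every $\nu>2$ and sufficiently high density, the law fails at leading order. The dot then develops a dilute halo that extends to distances of order $N$, and $I$ is of order $1/N$.

## I. Introduction

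The orbital angular momentum is one of the main labels by which the states of a quantum dot in a magnetic field are identified. For the maximum density droplet [1] and for Laughlin's states [2], its magnitude is
$$L=\frac{N(N-1)}{2\nu}.\tag{1}$$
Pi, Barranco, Emperador, Lipparini and Serra [3] applied current density functional theory to 210 electrons on a jellium disk. They found that Eq. (1) describes the integer fillings, the $\nu=2/3$ state and the compressible states in between. Exact diagonalizations show that edge reconstruction can raise $L$ [4,5], but they involve few electrons and a truncated set of orbitals.

The rigorous results known to us do not decide whether Eq. (1) holds for large $N$. Lieb, Solovej and Yngvason [6] obtained the leading energy and the weak limit of the density for potentials that grow at infinity. The jellium potential vanishes there, and a single electron at a distance of order $N$ carries as much angular momentum as the whole disk. Nam, Portmann and Solovej [7] proved that neutral two-dimensional atoms have unbounded radius, in a high-density limit without magnetic field. Slowly decaying charge tails are familiar from the mean field electrostatics of two-dimensional contacts [8]. In three dimensions the outermost electrons of an atom have been controlled in Hartree–Fock theory [9] and, recently, in the full Schrödinger theory [10].

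In this work we control the outermost electrons of the jellium disk. This proves Eq. (1) asymptotically in one part of the density–field plane and disproves it in another. We assume neither an energy gap nor a form for the wave function. Weighted removal of an electron goes back to Ref. [11], and comparison arguments for screened potentials are central to Refs. [9,10]. Reference [10] also uses configuration-dependent weights and an averaged insertion of an electron. The estimates needed here are derived below.

## II. Many-body description of the dot

We use effective atomic units and write $B>0$ for the cyclotron frequency. The background has density $\rho$ on a disk $D$ of radius $R$, with $\pi\rho R^2=N$, and $\nu=2\pi\rho/B$. Its potential is $V=\rho1_D*v$, where $v=1/|x|$. For $n$ electrons moving in the whole plane,
$$H_n=\sum_i[h_i-V(x_i)]+\sum_{i<j}v(x_i-x_j),\qquad h=\tfrac12\Pi^2-\tfrac B2+E_ZP_\downarrow\ge0 .\tag{2}$$
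Here $\Pi=p+\frac B2\hat z\times x$, $E_Z\ge0$ is the Zeeman splitting, and $P_\downarrow$ projects on the unfavored spin. We put $E_n=\inf\operatorname{spec}H_n$ and $I=E_{N-1}-E_N$. With the sign convention of Ref. [3],
$$L=-\sum_ix_i\times p_i=\sum_i\left(\tfrac B2|x_i|^2-x_i\times\Pi_i\right).\tag{3}$$
The number of electrons with $|x_i|>r$ is $Q(r)$. If $e_l$ are the spin-resolved Landau levels of $h$, the energy per electron of the free gas is
$$t=\max_{\lambda\ge0}\Big[\lambda-\nu^{-1}\sum_l(\lambda-e_l)_+\Big]\le\pi\rho .\tag{4}$$

Throughout, $\rho,B,E_Z$ are fixed and $N$ is sufficiently large. The letters $C,c$ denote absolute positive constants. The symbols $\lesssim$, $\asymp$, $O$ and $o$ allow dependence on $\rho,B,E_Z$.

*Electrostatic energy.* Let $\delta=\sum_j\delta_{x_j}-\rho1_D$, $\phi=v*\delta$ and $\phi(\sigma)=\int\sigma\phi$. We split $v=v_b+\kappa_b$, with $v_b=(|x|^2+b^2)^{-1/2}$. The Fourier transform of $v_b$ is $2\pi e^{-bk}/k$. The kernel $\kappa_b$ is decreasing, is comparable to $b^2/[|x|(|x|+b)^2]$, and has integral $2\pi b$. Define
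$$\phi_b=v_b*\delta,\qquad \mathcal D_b=\int\phi_b\,d\delta\ge0,\qquad \mathcal P_b=\sum_{i\ne j}\kappa_b(x_i-x_j).$$
Let $T=\sum h_i$, and let $U$ be the electrostatic energy, including the self-energy of the background. The splitting gives the usual Onsager bound: for $n\le N$,
$$2U\ge\mathcal D_b+\mathcal P_b-N(b^{-1}+4\pi\rho b).\tag{5}$$

Lieb's variational principle [12] bounds $E_n$ by the Hartree energy of any one-body density matrix between 0 and 1 with trace $n$. We fill the spin-up Landau levels up to $\nu$ with coherent states centered uniformly in $D$. The kinetic energy is at most $\pi\rho N$. The density is $\rho1_D$ convolved with a fixed, rapidly decreasing radial function. Since $|\hat1_D(k)|^2\le CR/k^3$, the electrostatic energy is $O(R)$. For $n=N-1$ we multiply this matrix by $1-1/N$. Hence, for $n=N-1$ or $N$, any state of energy at most $E_n+1$ satisfies
$$\langle2T+\mathcal D_b+\mathcal P_b\rangle\le CN(\rho+b^{-1}+\rho b).\tag{6}$$

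For fixed $b$ and a fixed smooth $f$ of compact support,
$$\Big|\int f(x/R)\,d\delta\Big|\lesssim(R\mathcal D_b)^{1/2}+R.\tag{7}$$
Indeed, multiplying the Fourier transform by $e^{-bk}$ changes $f(x/R)$ uniformly by $O(1/R)$, and the Schwarz inequality applies to the result.

*Removal of an electron.* Let $\phi_i=\sum_{j\ne i}v(x_i-x_j)-V(x_i)$, and let $\phi_D$ be the average of $\phi$ over $D$. Then
$$\sum_i\phi_i=2U+N\phi_D .\tag{8}$$
If $\Psi$ is a ground state of $H_N$ and $\chi$ is a bounded real Lipschitz function of the positions, the Schrödinger equation gives
$$\langle\chi\Psi,(H_N-E_N)\chi\Psi\rangle=\tfrac12\langle|\nabla\chi|^2\rangle .\tag{9}$$
Since $H_N=H_{N-1}+h_1+\phi_1$, it follows for $\chi$ symmetric in $x_2,\dots,x_N$ that
$$\langle\chi^2(\phi_1+I)\rangle\le\tfrac12\langle|\nabla\chi|^2\rangle .\tag{10}$$

*Equivalent planar charges.* We write $\mathbf x=(x,z)$ for points of space. A unit charge at $(y,z)$ produces on the plane the same potential as the planar probability density $|z|/[2\pi(|x-y|^2+z^2)^{3/2}]$. Thus a spatial density bounded by $C/r^3$ and supported in $|\mathbf x|\le Cr$ is equivalent to a planar density bounded by $Cr/(r+|x|)^3$.

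Let $\sigma_r$ be the planar equivalent of a unit charge spread uniformly over $r\le|\mathbf x|\le2r$. It also satisfies $\sigma_r\ge cr/(r+|x|)^3$. For $r\ge R$ its potential is constant and maximal on $D$, so that
$$\phi(\sigma_r)\le-(N-n)/2r\qquad(n\le N).\tag{11}$$

## III. Ground state results

For large $N$ the neutral dot has a ground state. The following statements hold for every ground state.

**(A)** *For all $\rho,B,E_Z$, one has $N^{-1}\lesssim I\lesssim1$ and $\langle Q(r)\rangle\lesssim N/r$ for $r\ge8R$. Moreover,*
$$-N^{3/2}\lesssim\langle L\rangle-\frac{N^2}{2\nu}\lesssim\frac{N^{3/2}}{\sqrt I}.\tag{12}$$

**(B)** *There are an absolute constant $\rho_0>0$ and a finite function $B_0(\rho)$ such that, if $\rho\le\rho_0$ or $B\ge B_0(\rho)$, then*
$$I\asymp1,\qquad\langle L\rangle=\frac{N^2}{2\nu}+O(N^{3/2}).\tag{13}$$

**(C)** *There is an absolute constant $C_*$ such that, if $t\ge C_*\rho^{3/4}$, then*
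$$I\asymp\frac1N,\qquad\langle L\rangle-\frac{N^2}{2\nu}\asymp N^2,\qquad\langle Q(r)\rangle\asymp\frac Nr\quad(8R\le r\le\gamma_0N),\tag{14}$$
*where $\gamma_0>0$ does not depend on $N$.*

At low density, (B) covers every filling factor, whether or not the state is compressible. On the other hand, $\lambda=B$ in Eq. (4) gives $t\ge2\pi\rho(\nu-2)/\nu^2$. Therefore (C) applies to every $\nu>2$, integers included, once $\rho$ is large enough. If $E_Z/B$ is a fixed positive number, the choice $\lambda=\min(E_Z,B)$ extends this to every $\nu>1$. In regime (C) the upper bound in Eq. (12) is attained in order of magnitude.

The choice $\lambda=\pi\rho$ gives $t\ge\pi\rho/2-B$. A sufficiently dense dot therefore has a halo for $B\le\rho$ and has none for $B\ge B_0(\rho)$.

The following picture is not part of the proof. A planar edge has no dipole layer that could hold back the Fermi sea. If kinetic energy dominates exchange and correlation, electrons leave until the potential is negative on the disk and zero outside it. This requires an exterior density proportional to $R^2/r^3$, whose last electron sits at $r\sim N$.

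## IV. Addition of one electron

The Pauli principle prevents us from adding an electron in a prescribed orbital. We let its orbital depend on the positions of the others.

In this section $b=\rho^{-1/2}$ and $\mathcal E=\mathcal D_b+\mathcal P_b+N/b$. Take $N-1$ electrons, a point $u$ and a length $s\le b/2$. Let $k$ be the number of electrons within $2s$ of $u$, and put
$$\Omega_s(u)=1_{k\ge1}\Big[\operatorname*{osc}_{|y-u|\le3s}\phi_b(y)+\rho b+\sum_{|x_j-u|>2s}\kappa_b(u-x_j)+\frac{k(k-1)}s\Big].$$
We claim that
$$\int\Omega_s\,du\le Cs^2\mathcal E,\qquad\int k^2du\le Cs^2(N+s\mathcal E).\tag{15}$$
The set $k\ge1$ has area at most $4\pi s^2N$, which bounds the term $\rho b$. The Sobolev inequality and the Fourier transform of $v_b$ give $\int\sup_{|y-u|\le3s}|\nabla\phi_b|^2du\le C\mathcal D_b/b$. The oscillation term therefore contributes at most $Cs^2(N\mathcal D_b/b)^{1/2}$. The last two terms are at most $C\sum_{|x_i-u|\le2s}\sum_{j\ne i}\kappa_b(x_i-x_j)$, whose integral is $Cs^2\mathcal P_b$. This proves Eq. (15).

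*Trial state.* Let $d(y)$ be the distance from $y$ to the nearest electron, and let "av" denote the average over $|y-u|\le s$. For $0<\gamma\le1$ define
$$\zeta(y)=\min(d(y)/s,1)^{2\gamma},\qquad\chi_y^2=\zeta(y)/\operatorname{av}\zeta .$$
If $k=0$, then $\chi_y=1$. Otherwise $d\ge s/(2\sqrt k)$ on three quarters of the disk, so $\operatorname{av}\zeta\ge c/k$.

Let $g_a$ be the normalized product of $e^{-B|x|^2/4}$ and a radial cutoff that decreases linearly from 1 at $a/2$ to 0 at $a$. We give it spin up. Since $h$ annihilates the Gaussian,
$$\langle g_a,hg_a\rangle+\|\partial_ag_a\|^2\le Ca^{-2}e^{-cBa^2}.\tag{16}$$

We multiply an arbitrary $(N-1)$-electron state by $\chi_y$ and attach the magnetic translate of $g_a$ centered at $y$. We take $a=\frac12\min(d(y),a_0)$, with $a_0=s$ or $a_0=\infty$. The new electron is then the one nearest to $y$. The terms produced by antisymmetrization have disjoint supports, so antisymmetrization does not change the energy. Finally we average over $y$.

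The kinetic cross terms vanish, because $\operatorname{av}\chi_y^2=1$ and $g_a$ is real and normalized. The extra kinetic energy is thus at most $\frac12\operatorname{av}|\nabla\chi_y|^2$ plus the weighted average of Eq. (16). The first part is bounded by
$$\frac{\operatorname{av}|\nabla\sqrt\zeta|^2}{\operatorname{av}\zeta}\le\frac{C\gamma k^2}{s^2}.$$
In the second part, the points with $d\le s$ contribute at most $C\omega k^2/s^2$, where
$$\omega=\int_0^1\xi^{2\gamma-1}e^{-cBs^2\xi^2}d\xi .$$
The points with $d>s$ contribute at most $Cs^{-2}e^{-cBs^2}$ if $a_0=s$. If $a_0=\infty$, their contribution has integral $O(N)$ over $u$.

Next we compare the potential energy of the new electron with $\phi(u)$. This electron stays at least $|y-x_j|/2$ away from each $x_j$. For $k\ge1$ we have $\chi_y^2\le Ck$, and the excess is at most $C(\Omega_s+k/s)$.

For $k=0$ we are taking two successive radial averages, so the linear Taylor terms cancel. Electron $j$ gives an excess of at most $C[s^2+\min(a_0^2,B^{-1})]/|u-x_j|^3$. For the background we use that $v$ is subharmonic in the punctured plane. A circular average of radius $a$ therefore lowers $V$ by at most $\rho1_D*(v1_{|x|<a})$. The resulting excess is at most $C\rho s$ if $a_0=s$. If $a_0=\infty$, it has integral $O(N)$ by the Gaussian decay of $g_a$.

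We have obtained the operator inequality
$$E_N\le H_{N-1}+\phi(u)+\mathcal R(u),\tag{17}$$
where $\mathcal R\ge0$ is a function of the positions. For $a_0=s$ and any probability density $\sigma$, Eq. (15) gives
$$\int\sigma\mathcal R\le C(\rho s+s^{-2}e^{-cBs^2})+C\|\sigma\|_\infty\big[(\gamma+\omega)(N+s\mathcal E)+sN+s^2\mathcal E\big].\tag{18}$$
For $a_0=\infty$, $\gamma=1$ and $s=b/2$, it gives $\int\mathcal R\,du\lesssim\mathcal E$. By Eq. (5) and the upper bound on $E_{N-1}$,
$$E_N-H_{N-1}-\phi(\sigma)\lesssim\|\sigma\|_\infty\,(N+H_{N-1}-E_{N-1}).\tag{19}$$

*Ionization potential.* Equations (11) and (19) give $I\ge1/2r-O(N/r^2)$. Taking $r$ to be a large multiple of $N$, we find $I\gtrsim1/N$. Localization of the farthest electron shows that the essential spectrum of $H_N$ lies in $[E_{N-1},\infty)$. This half of the HVZ theorem [13] is unaffected by the field, since $h\ge0$. Ground states therefore exist.

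For (B) we give the new electron a correlation hole. Take $S\le b/2$ and $\vartheta\le\frac12$. On the disk $|y-u|\le S$, let $\chi_y^2$ now be proportional to $1-\vartheta(1-d(y)/S)_+$, with average 1. Then $|\chi_y^2-1|\le2\vartheta$, and
$$\operatorname{av}[(\chi_y^2-1)\phi(y)]\le C\vartheta\,\Omega_S(u)-\frac{c\vartheta}S\,\#\{j:|x_j-u|\le S/2\}.\tag{20}$$
Only the $\kappa_b$ term of a single electron within $2S$ of $u$ needs comment. It is the covariance of an increasing and a decreasing function of $|y-x_j|$, and so is nonpositive. It is at most $-c\vartheta/S$ when $|x_j-u|\le S/2$, because $-\kappa_b'(r)\ge1/2r^2$ for $r\le b/2$.

Apply Eq. (17) at the point $y$ to $\chi_y$ times an approximate ground state of $H_{N-1}$. Average over $y$, and over $u$ with density $\sigma_{2R}$. The unweighted average of $\phi$ is nonpositive, as in Eq. (11). By Eq. (7), on average at least $N/2$ electrons lie within radius $2R$. By Eq. (6), $\langle\mathcal E\rangle\le CN\mu$, where $\mu=\rho+\sqrt\rho$. The new weight costs a kinetic energy of at most $C\vartheta^2\rho$. Thus
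$$\begin{aligned}I\ge{}&c\vartheta\rho S-C\vartheta\rho S^2\mu-C\vartheta^2\rho\\&-C\big[\rho(\gamma+\omega)(1+s\mu)+\rho s+\rho s^2\mu+s^{-2}e^{-cBs^2}\big].\end{aligned}\tag{21}$$
With $S=c/\mu$ and $\vartheta=c\min(1,S)$, the first line is positive and depends only on $\rho$.

For $\rho\le1$ that line is at least $c\sqrt\rho$. Taking $\gamma=1$ and $s=\theta b$, the bracket is at most $C(\theta\sqrt\rho+\rho/\theta^2)$. It is negligible if first $\theta$ and then $\rho$ is small.

For arbitrary fixed $\rho$, we take $\gamma$ and $s$ small and then let $B$ be large, so that $\omega\to0$. Hence $I\gtrsim1$ in both cases of (B).

*Electrons far from the disk.* Let $|x|=r\ge4R$. A grounded sphere of radius $a\in[r/4,r/2]$ has Green function
$$\frac1{|x-x'|}-\Big[|x-x'|^2+\frac{(r^2-a^2)(|x'|^2-a^2)_+}{a^2}\Big]^{-1/2}.$$
It vanishes for $x'\in D$, is nonnegative, and is at least $c/r$ for $2r/3\le|x'|\le3r/2$. The subtracted term is the potential of a charge $a/r$ on the sphere, with surface density between 0 and $C/r^2$. Averaging over $a$ gives
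$$\phi(x)\ge\tfrac38\phi(\sigma)+c\,n(x)/r,$$
where $\sigma\le C/r^2$ is a probability density and $n(x)$ counts the electrons with $2r/3\le|x_j|\le3r/2$. Together with Eq. (19), this yields
$$H_{N-1}+\phi(x)-E_N\ge\tfrac58I+c\,n(x)/r-O(N/r^2).\tag{22}$$

Use Eq. (22) in Eq. (9) with $\chi=\xi(x_1)\min(|x_1|,\Lambda)^2$. Here $\Lambda\ge4R$, and $\xi$ rises linearly from 0 at $4R$ to 1 at $8R$. Put $r_k=4R(3/2)^k$ and $f_k=\min(r_k,\Lambda)^4$. Let $m_k$ be the expectation of $\sum\xi(x_i)^2$ over the electrons with $r_k\le|x_i|<r_{k+1}$. Jensen's inequality gives
$$\sum_kf_km_k\Big[I+\frac{(m_k-1)_+}{r_k}\Big]\le C'(\Sigma+N^2),\qquad\Sigma=N\sum_k\frac{f_km_k}{r_k^2},$$
with $C'$ independent of $N$ and $\Lambda$.

The terms whose bracket exceeds $2C'N/r_k^2$ contribute at most $(\Sigma+N^2)/2$ to $\Sigma$. The others have $r_k\lesssim\sqrt{N/I}\lesssim N$ and $m_k\lesssim N/r_k$. Therefore $\Sigma\lesssim N^2[1+\min(\Lambda,\sqrt{N/I})]$. The choices $\Lambda=r_k$ and $\Lambda\to\infty$ give
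$$\langle Q(r)\rangle\lesssim\frac Nr\quad(r\ge8R),\qquad J\equiv\Big\langle\sum_{|x_i|>8R}|x_i|^2\Big\rangle\lesssim N+\frac{N^{3/2}}{\sqrt I}.\tag{23}$$

## V. Screened potential of the dot

Equation (10) bounds the potential at the electrons. We now extend this information to all of space by a maximum principle. From here on $b=\rho^{-1/3}$. We track the dependence on $\rho$ for $\rho\ge1$. For $\rho<1$ the same arguments hold with $\rho$-dependent constants.

Define
$$\ell(x)=(|x|-R)_+,\qquad q(x)=1+N/|x|,\qquad s(x)=b+\ell q^{-3/4}/100,$$
and write $\ell_j,s_j$ for the values at $x_j$. The Lipschitz constant of $s$ is below $1/50$. We spread each electron perpendicularly to the plane, replacing its potential by
$$w_j(\mathbf x)=\min\Big\{\frac{\operatorname{arsinh}(1/\varepsilon)}{s_j},\ \frac1{2s_j}\int_{-s_j}^{s_j}\frac{dz'}{|\mathbf x-(x_j,z')|}\Big\}.$$
This is the potential of a unit charge on a conducting spheroid with semiaxes $\varepsilon s_j$ and $s_j\sqrt{1+\varepsilon^2}$, which we call needle $j$. It is nonincreasing in $|z|$. We put $\Phi=\sum_jw_j-V$, with $V$ extended to space, and $\tilde v_j(x)=v_{\varepsilon s_j}(x-x_j)$.

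Given $C$, a sufficiently small absolute $\varepsilon$ ensures
$$\begin{aligned}&w_j(x,z)\le\tilde v_j(x),\\&(1+C\varepsilon)w_j(y,z)\le\tilde v_j(x)\quad\text{if }|y-x_j|\le3s_j,\ |x-y|\le4\varepsilon s_j .\end{aligned}\tag{24}$$
The second line follows from $u\operatorname{arsinh}(1/u)\le3\operatorname{arsinh}(1/3)<1$ for $u\le3$, and from $\varepsilon\operatorname{arsinh}(1/\varepsilon)\to0$. The first line follows from the second and from $\operatorname{arsinh}(1/u)\le1/u-c/u^3$ for $u\ge1$.

Finally, let
$$\psi_i=\min_{|x-x_i|\le\varepsilon s_i}\Big[\sum_{j\ne i}\tilde v_j(x)-V(x)\Big],$$
$$\tau_i=(\psi_i)_++\frac1{s_i}+\begin{cases}\rho s_i^2/(s_i+\ell_i),&|x_i|\le32R,\\ s_i\,Q(|x_i|/4)/|x_i|^2,&|x_i|>32R.\end{cases}$$
Let $\mathcal B_i$ be the ball about $(x_i,0)$ of radius $4s_i$ in the first case and $|x_i|/2$ in the second.

*Comparison property.* Let $W$ be even in $z$. Suppose that in $\mathcal B_i$ the only source of $V+W$ is a planar charge with density between 0 and $\rho1_D+\varrho$. If $\Phi-W$ attains its maximum $M$ over $\mathcal B_i$ on needle $i$, then
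$$M+\min_{|x-x_i|\le\varepsilon s_i,\ |z|\le2s_i}W(x,z)\le C(\tau_i+\varrho s_i).\tag{25}$$

To prove this, let $\mathbf y=(y,z)$ be the maximum point. Call $j$ near if its needle meets the ball of radius $s_i$ about $\mathbf y$. Then $s_i/2\le s_j\le2s_i$ and $|y-x_j|\le3s_j$. Put $\Phi_{\rm n}=\sum_{\rm near}w_j$ and $F=\Phi-\Phi_{\rm n}-W$.

Let $U_0$ be the potential of the planar charge inside that ball. Its maximum is $U_*\le C(\tau_i+\varrho s_i)$. The function $M-F-U_0+U_*$ is harmonic and nonnegative in the ball. At $\mathbf y$ it is at most $\Phi_{\rm n}(\mathbf y)+U_*$. Harnack's inequality gives, for $|x-x_i|\le\varepsilon s_i$,
$$F(x,z)\ge M-(1+C\varepsilon)\Phi_{\rm n}(\mathbf y)-CU_* .\tag{26}$$
By Eq. (24), each electron $j\ne i$ in this inequality contributes at most $\tilde v_j(x)$. Electron $i$ contributes at most $C/s_i$.

It remains to pass from height $z$ to the plane. For $|x_i|\le32R$ it suffices to note that
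$$V(x,0)-V(x,z)=\rho1_D*\kappa_{|z|}\le C\rho s_i^2/(s_i+\ell_i).$$

For $r=|x_i|>32R$, subtract from $F$ the potentials of its sources in $\mathcal B_i$, taking whole needles. The remainder is harmonic and even in $z$. It is at most $M+C\varrho r$ in $\mathcal B_i$, and at least $M-CQ(r/4)/s_i$ at $\mathbf y$. By Harnack's inequality and interior estimates, its second derivatives near $\mathbf y$ are at most $C[Q(r/4)/s_i+\varrho r]/r^2$. On passing to the plane the subtracted needle potentials increase, and the planar part changes by at most $C\varrho s_i$. Hence $F(x,0)\ge F(x,z)-C(\tau_i+\varrho s_i)$, which proves Eq. (25).

In each application below, $\Phi-W$ is subharmonic off the needles in the region considered. A positive maximum that exceeds the boundary values is therefore attained on a needle.

*Moments of $\tau_i$.* Fix $p=101$, a length $s\ge b$ and a point $y$. Let $\psi$ be the minimum of $\sum_{j\ge2}\tilde v_j-V$ over $|x-y|\le\varepsilon s/2$. Let $g(x_1)$ equal 1 within $\varepsilon s/4$ of $y$ and vanish beyond $\varepsilon s/2$, with $|\nabla g|\le C/s$. On the support of $g$,
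$$\phi_1\ge\psi+\Delta,\qquad\sum_{j\ge2}|\nabla_j\psi|^2\le C(s^{-3}\Delta+\Gamma),\qquad\Delta=\sum_{j\ge2,\ s_j\ge s}\kappa_{\varepsilon s}(x_1-x_j).$$
Here $\Gamma$ is a uniform bound for $\sum_{s_j<s}\tilde v_j^4$ on the small disk. We have used $|\nabla_j\tilde v_j|\le C\tilde v_j^2$.

Put $Y=g^2\psi_+$ and $\chi=gY^{(p-1)/2}$ in Eq. (10). This gives
$$\langle Y^p+g^2Y^{p-1}\Delta\rangle\le C\langle s^{-2}Y^{p-1}+s^{-3}g^2Y^{p-3}\Delta+\Gamma Y^{p-3}\rangle .$$
By Young's inequality,
$$\langle Y^p\rangle\le C\big\langle1_{g>0}\,(s^{-2p}+s^{-3(p-1)/2}\Delta+\Gamma^{p/3})\big\rangle .\tag{27}$$
If $g=1$ and $s\le s_1$, then $\psi_1\le Y$. We now integrate over $y$ and sum over electrons.

For $s=b$ we have $\Gamma=0$, and $\langle\mathcal P_b\rangle\le CN\rho$ by Eq. (6). Call electron $i$ inner if $\ell_i\le R^{7/8}$, and outer otherwise. Inner electrons have $\tau_i\le(\psi_i)_++C\rho^{2/3}$, so
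$$\Big\langle\sum_{\rm inner}\tau_i^p\Big\rangle\le CN\rho^{2p/3}.\tag{28}$$

For the outer electrons with $\ell\le\ell_i\le2\ell$, take for $s$ the value of $s(x)$ at $\ell(x)=\ell/2$. Then $s\asymp\ell q^{-3/4}\gtrsim N^{1/16}$ and $\Gamma\lesssim N/\ell^4\lesssim s^{-3}$. The expected number of electrons involved is $O(qN/\ell)$. This follows from Eq. (23) for $\ell\ge16R$ and is trivial otherwise. The total repulsion is $O(N^{3/2})$, because $\langle U\rangle\lesssim N$ and $V\lesssim R$. Thus
$$\Big\langle\sum_{\ell\le\ell_i\le2\ell}(s\psi_i)_+^p\Big\rangle\lesssim qN/\ell+s^{-49}N^{3/2}.$$

Set $\beta=q^{4/5}/\ell\asymp q^{1/20}/s$. After division by $q^{p/20}$, the last bound has a sum of order one over dyadic $\ell$. The term containing $Q$ contributes to $\langle\max\tau_i/\beta\rangle$ at most a dyadic sum of $(N/r)q^{-31/20}$, which is also bounded. The remaining terms of $\tau_i$ are $O(\beta)$. Since $\beta=o(1)$ in the outer region,
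$$K\equiv\max_{\rm outer}\frac{\tau_i}{\beta(x_i)},\quad\langle K\rangle\lesssim1;\qquad\tau_{\rm out}\equiv\max_{\rm outer}\tau_i,\quad\langle\tau_{\rm out}\rangle=o(1).\tag{29}$$
Equation (25) with $W=0$ now shows that $G=\sup\Phi_+$ satisfies $\langle G\rangle\lesssim N^{1/p}$.

*Potential above the disk.* Let $z_0=R^{1/3}$ and $|y|\le R-z_0$. Let $U_k$ be the potential of a disk of unit density and radius $2^kb$ centered at $y$. We apply Eq. (25) with
$$W(\mathbf x)=\frac\rho4\sum_{k\ge0,\ 2^kb\le z_0}2^{-k/2}\,[U_k(y,0)-U_k(\mathbf x)]\ge0 .$$
The source of $V+W$ lies between 0 and $\rho1_D$. Also $W(y,2b)\le C\rho b$, and $W\ge c\rho\sqrt{b\min(|x-y|,z_0)}-C\rho b$. With $n_i=\min(|x_i-y|,z_0)/b$, we get
$$\Phi(y,2b)\le C\rho^{2/3}+C\tau_{\rm out}+\max_{\rm inner}\big(C\tau_i-c\rho^{2/3}\sqrt{n_i}\big)_+ .$$
The fourth power of the last term is at most
$$C\rho^{8/3}\Big[1+\sum_{\rm inner}(\tau_i\rho^{-2/3})^p(1+n_i)^{-(p-4)/2}\Big].$$
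By Eq. (28), its expectation averaged over $y$ is at most $C\rho^{8/3}(1+\rho b^2)\le C\rho^3$.

Let $\sigma_{\rm eq}$ be the equilibrium probability measure of the disk $|y|\le R-z_0$. Its density has an inverse square root singularity at the rim, so it lies in $L^{4/3}$. Hölder's inequality gives
$$\eta_0\equiv\int\Phi_+(y,2b)\,d\sigma_{\rm eq},\qquad\langle\eta_0\rangle\le C\rho^{3/4}.\tag{30}$$

*Potential at distances of order $R$.* The inner needles lie in the union of the slab $\{|x|\le R-z_0,\ |z|\le2b\}$ and the collar $\{R-z_0\le|x|\le R+2R^{7/8},\ |z|\le z_0\}$. We use two harmonic extensions, both vanishing at infinity.

The first, $W_1$, is the sum of the extensions of $\Phi_+$ from the two flat faces of the slab, each taken separately. The second, $W_2$, is the extension from $D$ of a function that rises from 0 at $|x|=R-2R^{7/8}$ to a constant $C$ for $|x|\ge R-R^{7/8}$. For $C$ large enough, $W_2\ge1$ on the collar. This follows from the half-space Poisson formula above $D$, and from Harnack's inequality along arcs around the rim.

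Thus $\Phi\le W_1+GW_2$ on the faces and on the collar. The balls $\mathcal B_i$ of outer electrons avoid both $D$ and the slab. By Eq. (25),
$$\Theta\equiv W_1+GW_2+C\tau_{\rm out}-\Phi\ge0\quad\text{outside the slab}.$$
Seen from $|\mathbf x|\ge16R$, the harmonic measure of each of these disks is at most $C$ times its equilibrium measure. In that region, therefore,
$$W_1+GW_2+C\tau_{\rm out}\le\eta\equiv C(\eta_0+GR^{-1/16}+\tau_{\rm out}),\qquad\langle\eta\rangle\le C\rho^{3/4}.\tag{31}$$

Define the depth of the potential well by
$$X=\Big[-\frac1{\pi R^2}\int_{|y|\le R-2z_0}\Phi(y,2b)\,dy\Big]_+ .$$
The integral of $\Theta(y,2b)$ over this disk is at least $\pi R^2X$. Above each of its points, $\Theta$ is harmonic in a cylinder of radius $z_0$ with $2b<z<2z_0$. The Poisson formula in these cylinders gives $\int_D\Theta(y,z_0)\,dy\ge cR^2X$.

The needles within distance $100R$ have height $O(R^{1/4})$. Hence $\Theta$ is also harmonic in the half-ball of radius $80R$ that rests on the plane $z=z_0$. The Poisson formula for this half-ball yields
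$$\Phi(\mathbf x)\le\eta-cX\,(|z|-z_0)_+/R,\qquad16R\le|\mathbf x|\le40R.\tag{32}$$
On the other hand, Newton's theorem and neutrality give, for $r\ge16R$,
$$\text{mean of }\Phi\text{ over the sphere }|\mathbf x|=r\ \ \ge\ -Q(r/2)/r.\tag{33}$$
It follows that $X\le C[\eta+Q(8R)/R]$, and so $\langle X\rangle\lesssim1$.

Finally we relate $X$ to the true potential. On the disk that defines $X$ we have $\phi(y)\ge\Phi(y,2b)-4\pi\rho b$. On the remaining ring we use $\phi\ge\phi_b-2\pi\rho b$ and the Schwarz inequality. At unit density the self-energy of this ring is at most $CRz_0^2\ln R$. Consequently
$$\phi_D\ge-X-C\rho^{2/3}-o(1)\,(\mathcal D_b/N)^{1/2}.\tag{34}$$

## VI. Angular momentum and electron halo

*Proof of (A) and (B).* Equations (5), (8) and (34) give $\langle h_1+\phi_1\rangle\gtrsim-1$. Tracing out one electron therefore leaves a state of energy at most $E_N+O(1)$. In particular $I\lesssim1$.

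Apply Eq. (19) to this state. Restoring the electron only raises $\phi$. Thus, in the ground state, $\langle\phi(\sigma)\rangle\gtrsim-1$ for every probability density $\sigma\le C/R^2$.

Take a fixed smooth function $f$ of compact support in space, with $f(x,0)=|x|^2$ for $|x|\le8$. The source of $f(\mathbf x/R)$ has a planar equivalent $\sigma_f$ with zero total charge and $|\sigma_f|\le CR\sigma_R$. Hence $\sigma_R\pm c\sigma_f/R$ are probability densities. Since $\phi(\sigma_R)\le0$, we obtain
$$\Big|\Big\langle\int f(x/R,0)\,d\delta\Big\rangle\Big|=|\langle\phi(\sigma_f)\rangle|\lesssim R.$$
Together with $\langle Q(8R)\rangle\lesssim R$, this gives
$$\Big\langle\sum_i|x_i|^2\Big\rangle=\tfrac12NR^2+J+O(N^{3/2})\lesssim N^2 .$$
By Eq. (6), $\langle\sum\Pi_i^2\rangle\lesssim N$, so the last term of Eq. (3) is $O(N^{3/2})$. As $BNR^2/4=N^2/2\nu$,
$$\langle L\rangle=\frac{N^2}{2\nu}+\frac B2J+O(N^{3/2}).\tag{35}$$
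Equations (23) and (35) prove (A). Statement (B) then follows from Eq. (21).

*Proof of (C).* Assume $t\ge C_*\rho^{3/4}$. For $C_*\ge\pi$ this implies $\rho\ge1$. We first show that the well is deep with high probability.

Let $0\le\xi\le1$ be a smooth cutoff on the scale $R$, equal to 1 on $D$. The IMS localization formula [13], the inequality $h\ge\lambda-(\lambda-h)_+$ and the Pauli principle give
$$T\ge\lambda\sum_i\xi(x_i)^2-\frac B{2\pi}\Big(\int\xi^2\Big)\sum_l(\lambda-e_l)_+-O(1).$$
Choose the optimal $\lambda$ of Eq. (4), and $\int\xi^2/\pi R^2$ close to 1. By Eq. (7), $T+\mathcal D_b\ge0.9Nt$.

Let $\phi_{b,D}$ be the average of $\phi_b$ over $D$. It differs from $\phi_D$ by at most $2\pi\rho b$. For $C_*$ large, Eqs. (5) and (8) give the operator inequality
$$H_N-E_N\ge\frac1N\sum_i(h_i+\phi_i)\ge\phi_{b,D}+0.8\,t .$$
In Eq. (9), take for $\chi$ a function of $\phi_{b,D}$ that rises from 0 at $-0.7t$ to 1 at $-0.6t$. Since $|\nabla\phi_{b,D}|^2\lesssim(\ln R)^2/N$, we find $\langle\chi^2\rangle=o(1)$. By Eq. (34), $X\ge t/2$ with probability $1-o(1)$.

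Markov's inequality and Eqs. (29), (31) and (32) now give an event of probability at least $\frac12$ on which $K\lesssim1$ and
$$\Phi\le\eta_1-A|z|/|\mathbf x|^3\quad(16R\le|\mathbf x|\le40R),\qquad\eta_1=C\rho^{3/4},\quad A=c\,tR^2 .\tag{36}$$
We fix a configuration in this event and continue Eq. (36) outward.

Let $u_a=1/|\mathbf x|-[|x|^2+(|z|+a)^2]^{-1/2}$. Then $0\le u_a\le a/|\mathbf x|^2$, and $u_a\ge1/4|\mathbf x|$ for $|\mathbf x|\le a$. Away from the origin, the source of $u_a$ is planar, with density between $-a/2\pi|x|^3$ and 0. The source of $-|z|/|\mathbf x|^3$ has density $1/2\pi|x|^3$. Define
$$W=-\frac{A|z|}{|\mathbf x|^3}+160R\,\eta_1u_{40R}+K_1\sum_{a=2^kR\le\alpha N}\Big(\frac Na\Big)^{4/5}u_a+\frac{K_2}{|\mathbf x|},$$
where $k\ge0$ and $K_2=K_1(1+2/\alpha)^{4/5}$. The last two terms together are at least $cK_1(1+N/|\mathbf x|)^{4/5}/|\mathbf x|$ for $|\mathbf x|\ge16R$.

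The coefficients of the functions $u_a$, each multiplied by $a$, have a sum of at most
$$6400\,\eta_1R^2+CK_1\alpha^{1/5}N\le A/4 .\tag{37}$$
Here we have chosen $C_*$ large and, for given $K_1$, a small $\alpha$ independent of $N$. The source of $W$ then has density between 0 and $A/2\pi|x|^3$.

By Eq. (36), $\Phi\le W$ for $16R\le|\mathbf x|\le40R$. Suppose that $\Phi-W$ had a positive maximum in $|\mathbf x|\ge16R$. It would be attained on a needle with $|x_i|>32R$, whose ball $\mathcal B_i$ lies in that region. Equation (25) would give
$$cK_1\beta(x_i)\le CK\beta(x_i)+CAs_i/|x_i|^3\lesssim\beta(x_i),$$
with a constant independent of $K_1$ and $\alpha$. For a sufficiently large fixed $K_1$ this is impossible.

Hence $\Phi\le W$ for all $|\mathbf x|\ge16R$. By Eq. (37), the mean of $W$ over a sphere of radius $r$ is at most $-A/4r^2+K_2/r$. Equation (33) then gives
$$Q(r)\ge\frac A{8r}-K_2\qquad\text{for all }r\ge8R.\tag{38}$$
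This holds with probability at least $\frac12$, and $A\asymp N$. Therefore $\langle Q(r)\rangle\gtrsim N/r$ up to $r=\gamma_0N$, and $J\gtrsim N^2$. Equation (23) now implies $I\lesssim1/N$, and Eq. (35) gives the excess angular momentum. The opposite inequalities are contained in (A). This proves (C).

## VII. Summary

We have determined how the angular momentum of a large jellium dot is tied to its outermost electrons. The electrons within a few disk radii always account for $N^2/2\nu$, up to $O(N^{3/2})$. The rest is at most of order $N^{3/2}I^{-1/2}$. The law found numerically in Ref. [3] is thus asymptotically exact at low density for all filling factors, and at any density in sufficiently strong fields.

The law is not universal. When the kinetic energy above the lowest Landau level is large, a number of electrons of order $\sqrt N$ forms a halo that reaches distances of order $N$. Although they are a vanishing fraction of the total, they change $L$ at leading order and reduce the ionization potential to order $1/N$. A calculation confined to a fixed multiple of the disk radius cannot reproduce this behavior at large $N$.

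These results concern the ideal model at zero temperature, with a coplanar background and no outer wall. We have not evaluated $\rho_0$, $B_0$ or $C_*$. We therefore do not locate the boundary between the two regimes, nor decide on which side the parameters of Ref. [3] lie. Statement (A) holds on both sides.
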